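\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\PG}[2]{\mathrm{PG}(#1,#2)}
\newcommand{\AG}[2]{\mathrm{AG}(#1,#2)}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Maximality of MDS Codes of Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS code of length $n$ and dimension two over an alphabet of size $Q$ is equivalent to a set of $n-2$ mutually orthogonal Latin squares (MOLS) of order $Q$. We first ask which lengths a maximal code of this kind can have. For every sufficiently large prime power $q$ and $Q=q^2$, we show that every length from $q+1$ to $q^2-q+1$ occurs. Thus maximal sets of $t$ MOLS of order $Q$ exist for all but at most $2\sqrt Q$ of the values $1\le t\le Q-1$. We then ask whether an additive MDS code with no additive extension must be maximal. The answer is negative over every prime field, and the length of such a code can be multiplied by an arbitrarily large factor through nonadditive extensions. Equivalently, the net of a maximal partial spread over a prime field can be an arbitrarily small part of a larger net.
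\end{abstract}

\section{Introduction}\label{sec:intro}

An \textit{$(n,k,d)_Q$-code} is a set of $Q^k$ words of length $n$, over an alphabet of size $Q$, with minimum distance $d$. It is \textit{MDS} if $d=n-k+1$. An \textit{extension} of it is an $(n+1,k,d+1)_Q$-code from which it arises by deleting a coordinate, and a code without extensions is \textit{maximal}. For a prime $p$, an \textit{additive $(n,k,d)_{p^m/p}$-code} is an $(n,k,d)_{p^m}$-code that is a subgroup of $\GF{p^m}^n$. It is \textit{additively maximal} if none of its extensions is additive.

This paper concerns $(n,2,n-1)_Q$-codes. These correspond to nets of order $Q$ and degree $n$, and to sets of $n-2$ MOLS of order $Q$. One has $n\le Q+1$, with equality for affine planes. The additive ones correspond to partial spreads of $\PG{2m-1}{p}$ by $(m-1)$-flats, and the additively maximal ones to maximal partial spreads. We study two questions.

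\begin{quote}
\textit{Which lengths can a maximal MDS code of dimension two have? Is an additively maximal one always maximal?}
\end{quote}

The first is the classical spectrum problem for maximal sets of MOLS; see the survey of Jungnickel~\cite{Jun96}. By the completion theorem of Bruck~\cite{Bruck}, improved by Metsch~\cite{Metsch}, the deficiency $Q+1-n$ of a maximal code is either $0$ or at least $cQ^{1/3}$, for an absolute constant $c>0$. Bruen~\cite{Bruen} constructed unimbeddable nets of order $p^2$ and deficiency $p-1$ or $p$. Further families of maximal sets of MOLS are due to Evans~\cite{Evans}, Jungnickel~\cite{Jun93}, Drake, van Rees and Wallis~\cite{DRW}, and Govaerts, Jungnickel, Storme and Thas~\cite{GJST}, among others. As far as we know, the published families supply only a sparse set of lengths for any given large order.

Much more is known about partial spreads. For large odd $q$, Heden~\cite{Heden} found maximal partial spreads of $\PG3q$ of every size from about $q^2/2$ to $q^2-q+2$. G\'acs and Sz\H{o}nyi~\cite{GS} found examples of size $cq+1$ with $c$ as small as $O(\log q)$. To prove that a partial spread is maximal one has to exclude only subspaces, whereas for a code one has to exclude arbitrary subsets. Our first theorem overcomes this difficulty at almost every length.

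\begin{thm}[see Theorems~\ref{thm:long} and~\ref{thm:short}]\label{thm:A}
Let $q$ be a sufficiently large prime power. There is a maximal $(n,2,n-1)_{q^2}$-code for every $n$ with
\[
q+1\le n\le q^2-q+1 .
\]
Equivalently, there is a maximal set of $t$ MOLS of order $q^2$ whenever $q-1\le t\le q^2-q-1$. The squares can be chosen to have no common transversal.
\end{thm}

The second question starts from the theorem of Alderson and G\'acs~\cite{AG} that every extendable linear code has a linear extension. Alderson~\cite{Ald} recently investigated the additive analogue. He proved it for some small parameters and disproved it in general, for instance by an additive $(30,2,24)_{8/2}$-code. His counterexamples are not MDS. In the MDS case the question asks whether a maximal partial spread over a prime field yields a maximal set of MOLS. This holds under additional hypotheses, such as small deficiency (see~\cite{Jun93}), and we know of no earlier counterexample. We show that it fails by an unbounded factor.

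\begin{thm}[see Section~\ref{sec:additive}]\label{thm:B}
Let $p$ be a prime and $t$ a positive integer. For every sufficiently large power $q$ of $p$, there is an additive $(q+1,2,q)_{q^2/p}$-code that has no additive extension, but can be extended $tq$ times in succession, to an MDS code of length $(t+1)q+1$.
\end{thm}

Both constructions modify the $q+1$ parallel classes of Baer subplanes used in the derivation of $\AG{2}{q^2}$. The modified classes remain orthogonal to each other whatever choices are made, so the choices can be used to destroy unwanted extensions.

Section~\ref{sec:nets} shows that a net of large degree has few transversals, and Section~\ref{sec:constr} gives the construction behind Theorem~\ref{thm:A}. In Section~\ref{sec:long} we make the choices explicitly and obtain the upper half of the range of lengths, for every $q\ge9$. In Section~\ref{sec:short} we make them at random and obtain the rest. Section~\ref{sec:additive} proves Theorem~\ref{thm:B}, and Section~\ref{sec:remarks} records what is left open.

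\begin{rem}
Several ingredients have precedents. Derivation is due to Ostrom~\cite{Ostrom}. Removing reguli from a regular spread and inserting some of their transversal lines is the standard source of maximal partial spreads~\cite{Bruen,Heden,GS}, and Section~\ref{sec:long} is close in spirit to that work. Making a separate choice over each line of an auxiliary plane recalls the construction of strongly regular graphs by Wallis and Fon-Der-Flaass; see~\cite{FDF}. Encoding an independent set by a small subset, as in Lemma~\ref{lem:count}, goes back to Kleitman and Winston~\cite{KW}. The set of independent vectors in Lemma~\ref{lem:small} plays the part of the eight-point tile in~\cite[Section~7]{Ald}.
\end{rem}

\section{Nets, Transversals, and Slopes}\label{sec:nets}

A \textit{net} of order $Q\ge2$ and degree $n\ge2$ is a set of $Q^2$ points with $n$ partitions, called \textit{classes}, each into $Q$ \textit{lines} of size $Q$, such that lines of different classes share at most one point. Lines of different classes then share exactly one point. Two distinct points on a common line are \textit{joined}. The net of an $(n,2,n-1)_Q$-code has the codewords as points, and its $i$-th class groups them by their $i$-th symbol. Every net arises in this way.

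A \textit{transversal} is a set of exactly $Q$ points, no two of them joined. It meets every line once. An extension of the code partitions the points into transversals, so \textit{a code whose net has no transversal is maximal}.

\begin{lem}\label{lem:count}
A net of order $Q$ and degree $n$ has at most $Q^{2\ell}$ transversals, where $\ell=\lceil (2Q\ln Q)/n\rceil$.
\end{lem}

\begin{proof}
Let $T$ be a transversal. A point $P\notin T$ is joined to exactly $n$ points of $T$, one on each line through $P$. Choose $P_1,\dots,P_\ell\in T$ independently and uniformly. The probability that $P$ is joined to none of them is $(1-n/Q)^\ell\le Q^{-2}$. Fewer than $Q^2$ points lie outside $T$, so for some choice each of them is joined to some $P_i$. Then $T$ is precisely the set of points joined to no $P_i$. Hence $T$ is determined by a sequence of $\ell$ points.
\end{proof}

Let $f$ be a function from a subset of a field to that field. The \textit{slopes} of $f$ are the quotients $(f(x)-f(x'))/(x-x')$ with $x\ne x'$. Its \textit{slopes on} a set $\Lambda$ are those with $x,x'\in\Lambda$. The following is part of the direction theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi~\cite{BBBSS}, as completed by Ball~\cite{Ball}. It is the only published result on which our proofs depend, and it is used only in Section~\ref{sec:long}.

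\begin{thm}[\cite{BBBSS,Ball}]\label{thm:dir}
Suppose that $f:\GF Q\to\GF Q$ satisfies $f(0)=0$ and has $N\le Q/2$ slopes. Then $f$ is linear over a subfield $\GF r$ with $r\ge Q/N$.
\end{thm}

\section{Deriving a Net Line by Line}\label{sec:constr}

From now on $K=\GF q$ and $F=\GF{q^2}$. We view $F$ as an affine plane over $K$ and call its lines \textit{$K$-lines}. Let $\D$ be the set of one-dimensional $K$-subspaces of $F$. Under multiplication of sets, $\D$ is a cyclic group of order $q+1$ with identity $K$. Each $K$-line is a coset of a unique member of $\D$, its \textit{direction}.

For $X\in\D$ and a $K$-line $R=\mu+D$ of direction $D$, put
\[
W(X,R)=\{(x,\ \mu x+y): x\in X,\ y\in DX\}\subseteq F^2 .
\]
This is a two-dimensional $K$-subspace. It consists of the vectors $(0,y)$ with $y\in DX$ and the vectors $(x,\nu x)$ with $0\ne x\in X$ and $\nu\in R$. If $\Lambda$ is a $K$-line of direction $X$, then $\Lambda\times F$ is a union of $q$ cosets of $W(X,R)$.

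\begin{defn}\label{defn:net}
Let $S\subseteq F$ and let $\pi$ be a permutation of $\D$. For every $X\in\D$ and every $K$-line $\Lambda$ of direction $X$, choose a $K$-line $R_\Lambda$ of direction $\pi(X)X^{-1}$ that is disjoint from $S$. Let $\N$ have point set $F^2$ and the following classes:
\begin{itemize}
\item for each $\mu\in S$, the lines $y=\mu x+c$, where $c\in F$;
\item for each $X\in\D$, the cosets of $W(X,R_\Lambda)$ contained in $\Lambda\times F$, where $\Lambda$ runs over the $K$-lines of direction $X$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:net}
$\N$ is a net of order $q^2$ and degree $|S|+q+1$. Its transversals are the graphs of the functions $f:F\to F$ such that
\begin{equation}\label{eq:survive}
\text{for every $K$-line $\Lambda$, no slope of $f$ on $\Lambda$ lies in $S\cup R_\Lambda$.}
\end{equation}
\end{prop}

\begin{proof}
Each class partitions $F^2$ into $q^2$ sets of size $q^2$. Consider distinct points $(x,y)$ and $(x',y')$.

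If $x=x'$, no class of the first kind joins them. The class of $X$ joins them if and only if $y-y'\in\pi(X)$, and this holds for exactly one $X$.

If $x\ne x'$, let $\Lambda$ be the $K$-line through $x$ and $x'$, and put $\mu=(y-y')/(x-x')$. The only classes that can join the points are that of $\mu$, when $\mu\in S$, and that of the direction of $\Lambda$, when $\mu\in R_\Lambda$. These cases exclude each other.

Hence $\N$ is a net. By the first case the $q^2$ points of a transversal have distinct first coordinates, so they form a graph. The second case gives~\eqref{eq:survive}.
\end{proof}

Ordinary derivation is the case in which all the $R_\Lambda$ equal one $K$-line and $S$ is its complement. Here the $q^2+q$ lines $R_\Lambda$ may be chosen independently.

\section{Maximal Codes of Length at Least $q^2/2+2q$}\label{sec:long}

\begin{thm}\label{thm:long}
If $q\ge9$ and $q^2/2+2q\le n\le q^2-q+1$, then there is a net of order $q^2$ and degree $n$ with no transversal.
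\end{thm}

\begin{proof}
Write $n=q^2-tq+1+j$ with $1\le j\le q$. The bounds on $n$ give $2\le t\le q/2-1$.

Let $\Gamma=\{\mu\in F:\mu^{q+1}=1\}$. The sets $\{\mu:\mu+\mu^q=c\}$, $c\in K$, are the $K$-lines of one direction $D$. On $\Gamma$ the map $\mu\mapsto\mu+\mu^q$ has fibres $\{\mu,\mu^{-1}\}$. So the line $R_0$ with $c=2$ meets $\Gamma$ only in $1$, and at least $(q-3)/2$ of these lines miss $\Gamma$. Choose $t-1$ of the latter, say $R_1,\dots,R_{t-1}$, and put
\[
S=F\setminus(\Gamma\cup R_0\cup\dots\cup R_{t-1}),\qquad \pi(X)=DX .
\]
Then $|F\setminus S|=(t+1)q\le q^2/2$.

For $b\in\Gamma$ let $U_b=\{(x,bx^q):x\in F\}$. These subspaces meet pairwise in $0$. All slopes of $x\mapsto bx^q$ lie in $\Gamma$, and the slope $1$ occurs exactly on the $K$-lines of direction $X_b=\{x:bx^q=x\}$. The map $b\mapsto X_b$ is a bijection from $\Gamma$ to $\D$.

Fix $B\subset\Gamma$ with $|B|=j$. As $\Lambda$ runs over the $q$ lines of direction $X_b$, let $R_\Lambda$ take exactly the values
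\[
R_1,\dots,R_{t-1}\quad\text{if }b\in B,\qquad\qquad R_0,R_1,\dots,R_{t-1}\quad\text{if }b\notin B.
\]
For each $b\in B$, adjoin to $\N$ the class of cosets of $U_b$. Two points of such a coset are not joined in $\N$: their slope lies in $\Gamma$, and if it is $1$ then their first coordinates lie on a line $\Lambda$ of direction $X_b$, for which $R_\Lambda\ne R_0$. We obtain a net of degree $|S|+q+1+j=n$.

Suppose it has a transversal. By Proposition~\ref{prop:net} this is the graph of a function $f$ with at most $q^2/2$ slopes, so $f_0=f-f(0)$ is additive by Theorem~\ref{thm:dir}. For $x\neq0$, the value $f_0(x)/x$ is therefore a slope of $f$ on \emph{every} $K$-line of direction $xK$. By~\eqref{eq:survive} it lies in $\Gamma\cup R_0$, and
\begin{equation}\label{eq:R0}
f_0(x)/x\notin R_0\quad\text{whenever } 0\ne x\in X_b \text{ and } b\notin B.
\end{equation}
In particular $f_0$ has at most $2q$ slopes. So it is linear over a subfield of order at least $q/2>q^{2/3}$, which must be $K$ or $F$. Thus $f_0(x)=ax+cx^q$ for some $a,c\in F$.

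\smallskip
\noindent\textit{Case $c=0$.} Since $B\ne\Gamma$, \eqref{eq:R0} gives $a\notin R_0$, so $a\in\Gamma$. For any $b\in B$ the equation $ax=bx^q$ has a nonzero solution. Hence two points of the transversal lie in one coset of $U_b$, a contradiction.

\smallskip
\noindent\textit{Case $c\ne0$.} The slopes are $a+c\mu$ with $\mu\in\Gamma$. So each of the $q+1>4$ elements $\mu\in\Gamma$ satisfies one of
\[
a+a^q+c\mu+c^q\mu^{-1}=2,\qquad a^{q+1}+c^{q+1}+a^qc\mu+ac^q\mu^{-1}=1 .
\]
The first equation has at most two solutions. So does the second, unless $a=0$ and $c\in\Gamma$. Hence the transversal is a coset of $U_c$. If $c\in B$ it is a line of the net, and if $c\notin B$ it violates~\eqref{eq:R0} on $X_c$. Both are impossible.
\end{proof}

\section{Maximal Codes of the Remaining Lengths}\label{sec:short}

When $|S|<q^2/2$, Theorem~\ref{thm:dir} gives no information about the functions with no slope in $S$. We count them instead, and show that a random choice in Definition~\ref{defn:net} destroys them all. Throughout this section $q$ is sufficiently large and implied constants are absolute.

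\begin{thm}\label{thm:short}
For every integer $s$ with $0\le s\le 3q^2/5$ there is a net of order $q^2$ and degree $s+q+1$ with no transversal.
\end{thm}

We need a set $S$ of size exactly $s$ whose complement is a union of $K$-lines in three directions. It will be a grid with its diagonal removed.

\begin{lem}\label{lem:size}
There are proper subsets $A,B$ of $K$ with $|A||B|-|A\cap B|=s$. If $s\le q^{4/3}$, we may also require $|A|\le\sqrt q/2$.
\end{lem}

\begin{proof}
Sets with $|A|=a\le|B|=b<q$ and $|A\cap B|=j$ exist whenever $\max(0,a+b-q)\le j\le a$. For $s=0$ take both sets empty. For $1\le s\le q^{4/3}$ take
\[
a=\lfloor\min(\sqrt s,\sqrt q/2)\rfloor,\qquad b=\lceil s/a\rceil,\qquad j=ab-s .
\]
Then $0\le j<a\le b=O(q^{5/6})$, as required.

For $s>q^{4/3}$ put $h(u)=u^2-\max(0,2u-q)$, and let $u$ be the least positive integer with $h(u)\ge s$. Then $q^{2/3}\le u\le4q/5$ and $0\le h(u)-s<2q$. Write $h(u)-s=v^2+i$ with $0\le i\le2v$, so that $v<\sqrt{2q}$. Take
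\[
a=u-v,\qquad b=u+v,\qquad j=\max(0,2u-q)+i .
\]
Then $ab-j=s$ and $b<q$. The condition $j\le a$ reads $i+v\le\min(u,q-u)$, and it holds because $i+v<3\sqrt{2q}$.
\end{proof}

\subsection*{The random net}

Let $D$ generate $\D$. Choose $K$-linear forms $\xi,\eta:F\to K$ such that $\xi$, $\eta$ and $\xi-\eta$ have kernels $K$, $D$ and $D^{-1}$ respectively. With $A,B$ as in Lemma~\ref{lem:size}, put
\[
S=\{\mu\in F:\ \xi(\mu)\in A,\ \eta(\mu)\in B,\ \xi(\mu)\ne\eta(\mu)\},
\]
so that $|S|=s$. For $\eps\in\{0,1,-1\}$ let $\R_\eps$ be the set of $K$-lines of direction $D^\eps$ that miss $S$. Then $1\le|\R_\eps|\le q$, and the three families together cover $F\setminus S$. The family $\R_0$ contains the line $\xi=c$ for every $c\notin A$.

Put $J=\lfloor q/6\rfloor$. Call the disjoint triples $\{D^{3j-1},D^{3j},D^{3j+1}\}$, $1\le j\le J$, \textit{blocks}. For directions $X$ in no block, set $\pi(X)=X$ and fix the lines $R_\Lambda\in\R_0$ arbitrarily. In each block, independently of the others, proceed as follows.
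\begin{itemize}
\item Choose $\eps_j\in\{0,1,-1\}$ uniformly. Let $\pi$ interchange $D^{3j}$ and $D^{3j+\eps_j}$ and fix the rest of the block.
\item For each $K$-line $\Lambda$ whose direction $X$ is in the block, choose $R_\Lambda$ uniformly and independently from $\R_\eps$, where $D^\eps=\pi(X)X^{-1}$.
\end{itemize}
This defines a random net $\N$. Note that $\pi$ always fixes at least one direction in each block.

We say that a function $f:E\to F$, with $E\subseteq F$, \textit{survives} if it satisfies~\eqref{eq:survive}. Restrictions of a surviving function survive.

\begin{lem}\label{lem:kill}
If $|E|\ge q^{3/2}$, then a given function $f:E\to F$ survives with probability at most $\exp(-q/200)$.
\end{lem}

\begin{proof}
We may assume that $f$ has no slope in $S$. Summing over all $K$-lines, we have $\sum|E\cap\Lambda|=(q+1)|E|$ and $\sum|E\cap\Lambda|^2=|E|^2+q|E|$. Hence
\[
\sum_\Lambda\Bigl(|E\cap\Lambda|-\frac{|E|}q\Bigr)^2=q|E|-\frac{|E|^2}{q}\le q|E| .
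\]
A line with at most one point of $E$ contributes at least $|E|^2/(4q^2)$, so there are at most $4q^{3/2}$ such lines. Thus, for all but at most $8\sqrt q$ values of $j$, at least $q/2$ lines of direction $D^{3j}$ contain two points of $E$.

Fix such a $j$. On each of those lines $f$ has a slope, and that slope lies on a member of $\R_0\cup\R_1\cup\R_{-1}$. So for some $\eps$ there are at least $q/6$ lines $\Lambda$ of direction $D^{3j}$ on which $f$ has a slope lying on a member of $\R_\eps$. With probability $1/3$ we have $\eps_j=\eps$. In that event each of these $R_\Lambda$ contains a slope of $f$ on $\Lambda$ with probability at least $1/q$, independently. Therefore $f$ satisfies the conditions~\eqref{eq:survive} coming from block $j$ with probability at most
\[
\tfrac23+\tfrac13(1-1/q)^{q/6}\le\tfrac23+\tfrac13\exp(-1/6)<0.95 .
\]
The blocks are independent, and $0.95^{\,J-8\sqrt q}\le\exp(-q/200)$.
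\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The classes of the slopes in $S$ and of the directions in no block form a fixed net of degree at least $s+q/2$. Let $\FF$ be the set of functions $F\to F$ whose graphs are transversals of this net. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:F}
|\FF|\le\exp\Bigl(O\Bigl(\frac{q^2\ln^2q}{s+q}\Bigr)\Bigr).
\end{equation}
By Proposition~\ref{prop:net} it suffices to show that, with probability $1-o(1)$, no member of $\FF$ survives. If $s>q^{4/3}$, this follows at once from~\eqref{eq:F} and Lemma~\ref{lem:kill}.

Suppose now that $s\le q^{4/3}$, so that $|A|\le\sqrt q/2$. Call a $K$-line $\Lambda$ \textit{flat} for $f$ if $\xi$ is constant on the slopes of $f$ on $\Lambda$. Put $u=\lceil q^{3/4}\rceil$. Let $\FF_1$ consist of those $f\in\FF$ for which two different directions each have at least $u$ flat lines, and let $\FF_2=\FF\setminus\FF_1$.

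\smallskip
\noindent\textit{Claim 1: With probability $1-o(1)$, no member of $\FF_1$ survives.}

Let $\Lambda$ be flat for $f$, of direction $X$. The slopes of $f$ on $\Lambda$ lie in a coset $R$ of $K$. So the graph of $f|_\Lambda$ lies in a coset $P_\Lambda$ of $W(X,R)$, an affine $K$-plane of $F^2$. If $\Lambda'$ is flat of direction $X'\ne X$, with coset $R'$, then $W(X,R)\cap W(X',R')=0$: a common vector has first coordinate in $X\cap X'=0$, and then also second coordinate in $X\cap X'$. Hence $P_\Lambda\cap P_{\Lambda'}$ is the single point of the graph lying over $\Lambda\cap\Lambda'$.

It follows that each $f\in\FF_1$ has a restriction to $u^2\ge q^{3/2}$ points which, together with its domain, is determined by a list of $2u$ affine $K$-planes. A plane is spanned by three points, so there are at most $q^{12}$ planes and at most $q^{24u}$ such restrictions. By Lemma~\ref{lem:kill}, the probability that one of them survives is at most $q^{24u}\exp(-q/200)=o(1)$.

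\smallskip
\noindent\textit{Claim 2: With probability $1-o(1)$, no member of $\FF_2$ survives.}

Let $\Lambda=x_0+Kx_1$ be a line that is not flat for $f$. Define $\varphi:K\to K$ by $\varphi(\lambda)=\xi(f(x_0+\lambda x_1)/x_1)$. The slopes of $\varphi$ are the images under $\xi$ of the slopes of $f$ on $\Lambda$. Let $N\ge2$ be their number. Every line of $\AG2q$ contains at most $N$ points of the graph of $\varphi$, as one sees by joining them to a point of the graph off that line. Counting along the lines through one point of the graph gives $q\le1+N(N-1)$, so $N\ge\sqrt q$. At least $\sqrt q/2$ of these slopes lie outside $A$. Hence a uniformly chosen member of $\R_0$ contains a slope of $f$ on $\Lambda$ with probability at least $1/(2\sqrt q)$.

Now let $f\in\FF_2$, and condition on $\eps_1,\dots,\eps_J$. At least $J$ directions in blocks are fixed by $\pi$, and all but at most one of them have more than $q-u$ lines that are not flat. For these lines the $R_\Lambda$ are independent and uniform in $\R_0$. So $f$ survives with probability at most
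\[
\exp\Bigl(-\frac{(J-1)(q-u)}{2\sqrt q}\Bigr)\le\exp(-q^{3/2}/20).
\]
Since $|\FF|\le\exp(O(q\ln^2q))$ by~\eqref{eq:F}, the claim and the theorem follow.
\end{proof}

For large $q$ the ranges of Theorems~\ref{thm:long} and~\ref{thm:short} overlap. This proves Theorem~\ref{thm:A}.

\section{Additively Maximal MDS Codes with Many Extensions}\label{sec:additive}

In this section $p$ and $t$ are fixed and $q=p^e$. Unless $K$ is mentioned, linearity, dimension and rank refer to $\GF p$. Put $Z=\GF p^8$.

We first construct a function $g:K\to K$ such that $g-N$ is bijective for many linear maps $N$, and such that no linear map can take the place of $g$. The starting point is a lemma on orderings; much sharper statements of this kind are proved in~\cite{GHNP}.

\begin{lem}\label{lem:order}
Suppose that $v\in\GF p^{p^8}$ has at least three entries equal to $0$ and at least three equal to $1$. Then the elements of $Z$ can be listed as $z_1,\dots,z_{p^8}$ so that $\sum v_iz_i=0$.
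\end{lem}

\begin{proof}
Put $h=8(p-1)$, so that $4h\le2h^2<p^8$. Take a maximal family of disjoint pairs $\{i,j\}$ with $v_i\ne v_j$.

Suppose there are at least $h$ pairs. On $h$ of them assign distinct elements of $Z$ so that $(v_i-v_j)(z_j-z_i)$ equals each standard basis vector of $Z$ exactly $p-1$ times. This can be done one pair at a time, since fewer than $4h$ values of $z_i$ are excluded at each step. Complete the list arbitrarily. Interchanging $z_i$ and $z_j$ adds $(v_i-v_j)(z_j-z_i)$ to the sum, so suitable interchanges make the sum zero.

Otherwise, all entries outside the pairs have a common value. Since the elements of $Z$ sum to zero, we may subtract this value from every entry. The support of $v$ then has size $w$ with $3\le w<2h$. On the support, choose the $z_i$ uniformly among the solutions of $\sum v_iz_i=0$. As $w\ge3$, any two of them are independent and uniform. So two coincide with probability at most $\binom w2p^{-8}<1$. Take a solution with distinct entries and complete the list.
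\end{proof}

\begin{lem}\label{lem:small}
Let $V$ and $V'$ have the same dimension $\tau\ge p^8+9$. Let $\alpha:V\to Z$ be a linear surjection, let $w_z\in V'$ $(z\in Z)$ be linearly independent, and put $g(v)=w_{\alpha(v)}$. For every linear $L:V\to V'$ there is a linear $N:V\to V'$ such that $g-N$ is bijective and $L-N$ is singular.
\end{lem}

\begin{proof}
The vectors $b_z=(z,w_z)$ of $Z\oplus V'$ are independent. Let $E$ be their span, and let $U=\{(\alpha v,Lv):v\in V\}$, so that $\dim U\ge8$. We claim that there is a linear map $\sigma:Z\oplus V'\to Z$ such that
\begin{itemize}
\item[(i)] the values $\sigma(b_z)$ are distinct;
\item[(ii)] $\sigma(u)=0$ for some nonzero $u=(\alpha v_0,Lv_0)\in U$;
\item[(iii)] $\sigma(0\oplus V')=Z$.
\end{itemize}
If $U\not\subseteq E$, take $u\in U\setminus E$; then (i) and (ii) prescribe $\sigma$ on independent vectors. If $U\subseteq E$, use coordinates with respect to the $b_z$. Some six of these coordinates take all possible values on $U$, so Lemma~\ref{lem:order} applies to some $u\in U$ and gives (i) and (ii). In both cases $\sigma$ has been defined on a space of dimension at most $p^8+1$. Some $8$-dimensional subspace of $0\oplus V'$ meets that space trivially, so we can extend $\sigma$ to satisfy (iii).

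The space $H=\ker\sigma$ has dimension $\tau$, and by (iii) its first projection maps onto $Z$. Hence there is an isomorphism $\psi:V\to H$ whose first component is $\alpha$. Since $v_0$ and $u$ are nonzero and have the same image in $Z$, we may arrange that $\psi(v_0)=u$. Write $\psi=(\alpha,N)$. Then $Nv_0=Lv_0$.

Finally, suppose $g(v)-Nv=g(v')-Nv'$. Then $b_{\alpha v}-b_{\alpha v'}=\psi(v-v')\in H$. By (i) we have $\alpha v=\alpha v'$, so $\psi(v-v')=0$ and $v=v'$.
\end{proof}

The next lemma allows us to apply Lemma~\ref{lem:small} to several translates of one random map at once.

\begin{lem}\label{lem:indep}
Let $B_1,\dots,B_h:K\to K$ be linear maps whose pairwise differences have rank at least $\rho$. Let $Y,W\le K$ have codimension $\tau$ and dimension $d$ respectively. Choose a linear map $N:Y\to K$ uniformly, and put $I_j=(N-B_j)Y$. With probability at least $1-hp^{d-\tau}-2^hp^{h\tau-\rho}$, both of the following hold:
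\begin{itemize}
\item[(a)] for each $j$, the map $N-B_j$ is injective on $Y$ and $I_j\cap W=0$;
\item[(b)] the natural map $K\to\prod_jK/I_j$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
For $0\ne y\in Y$ the vector $(N-B_j)y$ lies in $W$ with probability $p^{d-e}$. So (a) fails with probability at most $hp^{d-\tau}$.

If (b) fails, there are linear forms $\phi_j$ on $K$, not all zero, with $\phi_j(I_j)=0$ and $\sum\phi_j=0$. Among the nonzero ones take a minimal dependent subfamily; there are at most $2^h$ possibilities for its index set. After rescaling and renumbering, $\phi_1,\dots,\phi_r$ are independent and $\phi_1+\dots+\phi_{r+1}=0$, where $1\le r<h$. Adding the equations $\phi_i(N-B_i)=0$ gives
\[
\sum_{i=1}^r\phi_i(B_i-B_{r+1})=0\quad\text{on }Y .
\]
This condition does not involve $N$. As $B_1-B_{r+1}$ has rank at least $\rho-\tau$ on $Y$, it has at most $p^{re-\rho+\tau}$ solutions $(\phi_1,\dots,\phi_r)$. For each independent solution, the equations $\phi_iN=\phi_iB_i$ $(i\le r)$ hold on $Y$ with probability $p^{-r(e-\tau)}$. So (b) fails with probability at most $2^hp^{h\tau-\rho}$.
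\end{proof}

For large $e$, fix a linear surjection $\alpha:K\to Z$ and linearly independent elements $w_z\in K$ $(z\in Z)$. Define $g:K\to K$ by $g(x)=w_{\alpha(x)}$. We identify $b\in K$ with the map $x\mapsto bx$.

\begin{prop}\label{prop:gadget}
There is $\gamma=\gamma(p,t)>0$ with the following property for all large $e$. Let $b_1,\dots,b_t\in K$ be distinct and let $L:K\to K$ be linear. For a uniformly chosen linear map $N:K\to K$, with probability at least $\gamma$, every $g+b_j-N$ is bijective and $L-N$ is singular.
\end{prop}

\begin{proof}
Choose $\tau_1\ge p^8+9$, and then $\rho$, depending only on $p$ and $t$, such that
\[
(t+1)p^{p^8-\tau_1}\le\tfrac14,\qquad 2^{t+1}p^{(t+1)\tau_1-\rho}\le\tfrac14 .
\]
Let $W$ be the span of the $w_z$, and let $B_j=b_j$ for $j\le t$. There are two cases.
\begin{itemize}
\item[(1)] Every $L-b_j$ has rank at least $\rho$. Put $h=t+1$, $B_h=L$ and $\tau=\tau_1$, and take $Y\le\ker\alpha$ of codimension $\tau$ in $K$.
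\item[(2)] Some $L-b_j$, say $L-b_1$, has rank less than $\rho$. Put $h=t$ and $\tau=\tau_1+\rho$, and take $Y\le\ker\alpha\cap\ker(L-b_1)$ of codimension $\tau$ in $K$.
\end{itemize}
The differences $b_i-b_j$ have rank $e$. So in both cases, for large $e$, the restriction $N|_Y$ satisfies (a) and (b) of Lemma~\ref{lem:indep} with probability at least $1/2$. Fix such a restriction, and write $K=V\oplus Y$.

By (a), each $K/I_j$ has dimension $\tau$, and the images of the $w_z$ in it are independent. Let $g_j,N_j:V\to K/I_j$ be induced by $g$ and $N-B_j$. Then $g_j$ is as in Lemma~\ref{lem:small}. Since $N|_V$ is still uniform, (b) shows that $N_1,\dots,N_h$ are independent and uniform. Moreover $g$ is constant on cosets of $Y$, and $N-B_j$ maps $Y$ bijectively onto $I_j$. Hence $g+b_j-N$ is bijective whenever $g_j-N_j$ is. For each $j\le t$, Lemma~\ref{lem:small} provides a value of $N_j$ with this property.

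In case (1) we also prescribe $N_h=0$. Then $N-L$ has image $I_h$ and is singular. In case (2), let $L_1:V\to K/I_1$ be induced by $L-b_1$, and use Lemma~\ref{lem:small} to choose the value of $N_1$ so that $L_1-N_1$ is singular as well. The map $L-N$ sends $Y$ onto $I_1$ and induces $L_1-N_1$, so it is singular.

The prescribed values occur with probability $p^{-h\tau^2}$. So we may take $\gamma=\frac12p^{-(t+1)(\tau_1+\rho)^2}$.
\end{proof}

\subsection*{The code}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using a $K$-basis, write elements of $F$ as pairs $x=(x_1,x_2)\in K^2$, and put $[x,y]=x_1y_2-x_2y_1$. Let $a_u=(1,u)$ for $u\in K$, and let $a_\infty=(0,1)$. Let $S\subset F$ be a union of $t$ additive cosets of $K$, and fix $\mu_0\in F\setminus S$. The $K$-linear form $\mu\mapsto[a_u,\mu a_u]$ has kernel $K$, so the set $S_u=\{[a_u,\mu a_u]:\mu\in S\}$ has exactly $t$ elements.

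For each $u\in K$, choose $N_u$ independently and uniformly among the linear maps $N$ such that $g+b-N$ is bijective for all $b\in S_u$. Such maps exist by Proposition~\ref{prop:gadget}. Define maps from $F^2$ to $F$ by
\begin{align*}
c_u(x,y)&=\bigl([a_u,x],\ [a_u,y]-N_u(x_1)\bigr) &&(u\in K),\\
c_\infty(x,y)&=\bigl([a_\infty,x],\ [a_\infty,y-\mu_0x]\bigr),\\
c'_\mu(x,y)&=y-\mu x-(0,g(x_1)) &&(\mu\in S).
\end{align*}
The $q+1$ maps $c_u$ are additive. Let $C$ be the additive code having them as its coordinates.

\smallskip
\noindent\textit{Claim 1: Any two of these $(t+1)q+1$ maps determine $(x,y)$.}

For two maps $c_u$, the first components determine $x$, and then the second components determine $y$. For two maps $c'_\mu$, their difference determines $x$, and then either determines $y$.

Suppose that two points agree under $c_u$ and $c'_\mu$. Their $x$-coordinates are $x$ and $x+\lambda a_u$ for some $\lambda\in K$, and it suffices to show that $\lambda=0$. If $u\in K$, their $y$-coordinates differ by $\lambda\mu a_u+(0,g(x_1+\lambda)-g(x_1))$. So
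\[
g(x_1+\lambda)-g(x_1)+[a_u,\mu a_u]\lambda-N_u(\lambda)=0,
\]
and $\lambda=0$ by the choice of $N_u$. If $u=\infty$, their $y$-coordinates differ by $\lambda\mu a_\infty$. So $\lambda[a_\infty,(\mu-\mu_0)a_\infty]=0$, and $\lambda=0$ because $\mu-\mu_0\notin K$.

Thus $C$ is an additive $(q+1,2,q)_{q^2/p}$-code, and the maps $c'_\mu$ extend it $tq$ times.

\smallskip
\noindent\textit{Claim 2: With positive probability, $C$ has no additive extension.}

The new coordinate of an additive extension is a linear map $F^2\to F$. Its kernel $U$ has at least $q^2$ elements and meets every $\ker c_u$ trivially. Every vector $(0,y)$ lies in some $\ker c_u$, namely for $u$ with $y\in Ka_u$. Hence $U$ is the graph of a linear map $M:F\to F$. For $u\in K$ put $L_u(\lambda)=[a_u,M(\lambda a_u)]$. The condition $U\cap\ker c_u=0$ says that $L_u-N_u$ is nonsingular.

For a fixed $M$, these $q$ events are independent, and each has probability at most $1-\gamma$ by Proposition~\ref{prop:gadget}. There are $p^{4e^2}$ maps $M$, and $p^{4e^2}(1-\gamma)^{p^e}<1$ for large $e$.
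\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:remarks}

Theorem~\ref{thm:A} does not cover the lengths $3\le n\le q$ and $q^2-q+2\le n\le q^2$. Some of the latter are impossible by~\cite{Bruck,Metsch}. We have not computed how large $q$ must be in Section~\ref{sec:short}.

\begin{prob}
Is there a maximal $(n,2,n-1)_{q^2}$-code for every $n$ with $3\le n\le q$, when $q$ is large? Is there one with $q^2-q+2<n\le q^2$?
\end{prob}

\begin{prob}
Definition~\ref{defn:net} needs a subfield of index two. Do almost all lengths occur when the alphabet size is the cube of a large prime?
\end{prob}

Theorem~\ref{thm:B} needs $m=2e$ to be large compared with $p$. It therefore says nothing about additive codes over $\GF{p^2}$, which are the subject of the conjecture in~\cite[Section~8]{Ald}.

\begin{prob}
Does every maximal partial spread of $\PG3p$, $p$ prime, give a maximal set of MOLS?
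\end{prob}

\begin{prob}
Can an additively maximal $(n,2,n-1)_{p^m/p}$-code with $n\le p^m$ be extended to length $p^m+1$? In other words, can the net of a maximal partial spread over a prime field, other than a spread, be completed to an affine plane?
\end{prob}

\end{document}
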